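\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbS}{\mathbb S}
\newcommand{\e}{\mathbf e}
\newcommand{\bG}{\mathbf G}

\begin{document}

\title{Resonances - counted in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the resonances of $H_L=-\Delta+V_1(x)+V_2(x-L\e)$ on $\bbR^d$ as $L\to\infty$, for compactly supported $V_1$ and $V_2$. When $d=1$, Froese and Herbst showed that the box $a\le\Re k\le b$, $-c\le \Im k<0$ contains $(b-a)L/\pi+o(L)$ resonances. We find the second term, leaving an error of at most $1+o(1)$, which is optimal. When $d\ge2$ the count is no longer linear. If the potentials have definite signs on the sides facing each other, there are infinitely many strings of resonances at depths proportional to $L^{-1}\log L$, and we compute their depths and densities. In a fixed box the number of resonances is always $O(L^d/(\log L)^{d-1})$. For almost every pair of potentials, and $L$ outside a set of finite measure, it is asymptotic to
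\[
\frac{2(b-a)L}{\pi\,(d-1)!}\left(\frac{cL}{2\log L}\right)^{d-1}.
\]
Thus the resonances, which collapse onto the real axis in one dimension, fill the lower half plane in higher dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

Two compactly supported potentials placed far apart act like the mirrors of a long cavity, and the waves bouncing between them produce many resonances. Let
\[
H_L=-\Delta+V_1(x)+V_2(x-L\e),\qquad \e=(0,\dots,0,1)\in\bbR^d,
\]
and let $N(L;a,b,c)$ be the number of resonances $k$ of $H_L$, counted with multiplicity, with $a\le\Re k\le b$ and $-c\le\Im k<0$. Starting from an example of Herbst and Mavi \cite{HM}, Froese and Herbst \cite{FH} studied the case $d=1$. They found that in a bounded region all but boundedly many resonances approach the real axis. Their counting theorem \cite[Theorem 3.1]{FH} gives
\begin{equation}\label{FH}
N(L;a,b,c)=\frac{(b-a)L}{\pi}+o(L).
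\end{equation}
How large is the error in \eqref{FH}, and what replaces this law when $d\ge2$?

In one dimension, Borisov and Zezyulin \cite{BZ} later obtained convergent series for the resonances in a fixed small disk about $k=0$, under a nondegeneracy condition and allowing complex potentials. Datchev, Marzuola and Wunsch \cite{DMW} found logarithmic strings of resonances for several semiclassical delta functions. Less is known in higher dimensions. For $d=3$ there are expansions for individual resonances of size $O(1/L)$, see \cite[Section II.1.4]{AGHH}. For cylinders, Borisov and Golovina \cite{BG} treat a situation in which only finitely many resonances emerge. We know of no earlier asymptotic formula for $N(L;a,b,c)$ when $d\ge2$.

We first settle the error in \eqref{FH}. It is bounded, uniformly in the box, even if the box touches $k=0$ or a real reflectionless point. For a generic box, subtracting an explicit constant leaves at most $1+o(1)$ (Theorem \ref{thm:one}).

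Next we take $d\ge2$ and look near the real axis. A wave now spreads on its way across the cavity, and one might expect fewer resonances. In fact there are more, since each transverse mode of the cavity contributes its own string. Suppose that $V_1$ and $V_2$ have definite signs on the sides facing each other. If $m\ge0$ is an integer and $m<\gamma-\frac{d-1}2<m+1$, then for some $\epsilon>0$
\begin{equation}\label{intro:strings}
N\Big(L;a,b,\frac{\gamma\log L}{L}\Big)=\binom{m+d-1}{d-1}\frac{(b-a)L}{\pi}+O(L^{1-\epsilon})
\end{equation}
(Theorem \ref{thm:strings}). For $d=1$ the binomial coefficient would be $1$, as in \eqref{FH}. For $d\ge2$ it is unbounded in $m$. The pattern resembles the lattice of resonances found by Ikawa \cite{I} and G\'erard \cite{G} for two fixed convex obstacles at high frequency.

Our main result, Theorem \ref{thm:weyl}, is the counting law for a fixed box when $d\ge2$:
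\begin{equation}\label{intro:weyl}
N(L;a,b,c)\sim\frac{2(b-a)L}{\pi\,(d-1)!}\left(\frac{cL}{2\log L}\right)^{d-1}.
\end{equation}
The right side does not depend on the potentials, or even on the size of their supports. We prove an upper bound of this order for all potentials. We prove \eqref{intro:weyl} for almost every pair of potentials, with $L$ outside a set of finite measure. For instance, if $W_1$ and $W_2$ are continuous, nonzero and each of one sign, it holds for $V_j=gW_j$ for all real $g$ outside a set of Hausdorff dimension zero. We have not been able to remove the exceptional sets, and we return to them in Section \ref{sec:disc}.

Several ideas in the proof of \eqref{intro:weyl} come from work on high energy resonances of a fixed operator. Estimating singular values through an integral over the sphere is the method of Zworski \cite{Z}. Positivity on the imaginary axis was used by Lax and Phillips \cite{LP} and Vasy \cite{V}. Christiansen \cite{C1} introduced subharmonicity in a parameter as a way to reach generic potentials. Generic asymptotics were then obtained by Dinh and Vu \cite{DV}, Dinh and Nguy\^en \cite{DN} and, in even dimensions, Cunningham \cite{Cu}. See also Sj\"ostrand \cite{Sj} for random perturbations. The subharmonicity arguments start from an example whose asymptotics are known, and here we have no such example. Instead we let the coupling constant depend on $k$, as a multiple of $e^{-ikL}$. This makes the upper bound on the determinant constant in $k$, and the maximum principle then carries a lower bound from one point of the imaginary axis to a half plane.

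\section{The Hamiltonian and its resonances}\label{sec:setup}

Potentials are real unless we say otherwise. Resonances are the poles in $\Im k<0$ of the continuation of the kernel of $(H_L-k^2)^{-1}$ from $\Im k>0$ across the positive real axis. In this section we describe them as zeros of analytic functions.

\medskip
\noindent{\bf Case 1: $d=1$.}
We use the setting of \cite[Section 2]{FH}. Each $V_j$ is a continuous function of compact support plus finitely many delta functions, with $V_1$ supported in $(-\infty,0]$ and $V_2$ in $[0,\infty)$. We assume that neither is zero. Let $\psi_j$ solve $-\psi''+V_j\psi=k^2\psi$, with $\psi_1=e^{-ikx}$ near $-\infty$ and $\psi_2=e^{ikx}$ near $+\infty$. Define the entire functions
\begin{align*}
X(k)&=\big(\psi_1'(0+)-ik\psi_1(0)\big)\big(\psi_2'(0-)+ik\psi_2(0)\big),\\
Y(k)&=\big(\psi_1'(0+)+ik\psi_1(0)\big)\big(\psi_2'(0-)-ik\psi_2(0)\big).
\end{align*}
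On $(0,L)$ the Wronskian of $\psi_1(x)$ and $\psi_2(x-L)$ is $(2ik)^{-1}e^{-ikL}(e^{2ikL}Y-X)$. So the resonances are the zeros of $e^{2ikL}Y-X$ in $\Im k<0$, with multiplicity.

The nonzero zeros of $Y$ are reflectionless points of $V_1$ or $V_2$. If a factor of $Y$ vanished identically, the corresponding $V_j$ would have the free Weyl function on a half line containing its support. The Weyl function determines the potential (see \cite{AR} for measures), so $Y\not\equiv0$. By \cite[Proposition 2.1]{FH} the meromorphic function $f=X/Y$ satisfies
\begin{equation}\label{fbig}
1<|f(k)|\le\infty,\qquad k\in\bbR\setminus\{0\}.
\end{equation}

\medskip
\noindent{\bf Case 2: $d\ge2$.}
Now $V=(V_1,V_2)$ is a pair of bounded measurable functions supported in a ball $B$ centred at $0$, and $\|V\|=\max_j\|V_j\|_\infty$. We take $L>\operatorname{diam}B+2$. Let $\Omega=\bbC$ for odd $d$ and $\Omega=\bbC\setminus(-\infty,0]$ for even $d$. The kernel $G(k,x-x')$ of $(-\Delta-k^2)^{-1}$ continues analytically to $\Omega$. Stone's formula gives, with $\bbS$ the unit sphere,
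\begin{equation}\label{stone}
G(k,x)=G(-k,x)+\varrho(k)\int_{\bbS}e^{ik\omega\cdot x}\,d\omega,\qquad \varrho(k)=\frac{ik^{d-2}}{2(2\pi)^{d-1}},\qquad \Im k<0.
\end{equation}

Write $s_j$ for singular values, $\|\cdot\|_p$ for Schatten norms and $X^T$ for the transpose. We use the following facts from \cite{Si}. The function $\det(I+X)$ is Lipschitz on bounded subsets of the trace class, and
\begin{gather}
|\det(I+X+X')|\le e^{\|X\|_1}\prod_j(1+s_j(X')),\label{SS}\\
\sum_j\log(1+s_j(XX'))\le\sum_j\log(1+s_j(X)s_j(X')).\label{horn}
\end{gather}
These follow from the inequalities of Seiler--Simon and Horn respectively.

Let $R_0(k)$ and $G_L(k)$ be the operators on $L^2(B)$ with kernels $G(k,x-x')$ and $G(k,L\e+x'-x)$. Since $R_0(k)$ maps into $H^2(B)$, we have $s_j(R_0(k))=O(j^{-2/d})$. Hence $\|R_0(k)\|_d$ is locally bounded in $\Omega$. It tends to $0$ as $k\to+i\infty$. For $\Im k\ge0$, each $x$-derivative of $G(k,x)$ is bounded in $|x|\ge1$, so
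\begin{equation}\label{GLbound}
\|G_L(k)\|_1\le C,\qquad \Im k\ge0.
\end{equation}
This is uniform in $L$ and in bounded $k$ (bounded away from $0$ if $d$ is even). If $\Im k>0$, then $\|G_L(k)\|_1\to0$ as $L\to\infty$.

On $L^2(B)\oplus L^2(B)$ identify $V$ with $\diag(V_1,V_2)$ and put
\[
A=V\begin{bmatrix}R_0&0\\0&R_0\end{bmatrix},\qquad \bG=\begin{bmatrix}0&G_L\\G_L^T&0\end{bmatrix}.
\]
The resonances are the points where $M(k)=I+A+V\bG$ is not invertible, and the multiplicity is $\tr\frac1{2\pi i}\oint M^{-1}M'\,dk$. This number is additive for products of Fredholm families, and it is the order of the zero of $\det M$ when $M-I$ is trace class \cite[Chapter 3 and Appendix C]{DZ}. Since $A$ is not trace class, we set $P=\sum_{j=0}^{d-1}(-A)^j$ and define
\[
F_L(k,V)=\det(MP)=\det\big(I-(-A)^d+V\bG P\big),\qquad F_\infty(k,V)=\det\big(I-(-A)^d\big).
\]
Where $I+A$ is invertible we have $F_L=F_\infty\Phi_L$, with
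\begin{equation}\label{Phi}
\Phi_L=\det\big(I+V\bG(I+A)^{-1}\big)=\det\big(I-T_1G_LT_2G_L^T\big),\qquad T_j=(I+V_jR_0)^{-1}V_j,
\end{equation}
and there the resonances are exactly the zeros of $\Phi_L$ in $\Im k<0$.

The zeros of $F_L$ contributed by $P$ are among those of $F_\infty=\det((I+A)P)$. For $\|V\|\le R$ the functions $F_\infty(\cdot,V)$ are locally uniformly bounded, and they are all close to $1$ at $k=i\kappa$ if $\kappa$ is large. By the theorems of Montel and Hurwitz they have boundedly many zeros in each compact subset of $\Omega$. Also $F_L(i\kappa,V)\to F_\infty(i\kappa,V)$ uniformly for $\|V\|\le R$. We record what we have found.

\begin{proposition}\label{prop:F}
Let $d\ge2$. The function $F_L(k,V)$ is analytic in $k\in\Omega$ and in the complex valued pair $V$. For $\|V\|\le R$ and compact $K\subset\Omega$, its zeros in $K\cap\{\Im k<0\}$ are the resonances of $H_L$ together with at most $C(K,R)$ others. There is $\kappa=\kappa(R)>0$ such that $1/2\le|F_L(i\kappa,V)|\le2$ for all $\|V\|\le R$ when $L$ is large.
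\end{proposition}

\section{Resonances as $L\to\infty$ when $d=1$}

Let $\vartheta(t)=\lim_{y\downarrow0}\arg f(t-iy)$, where the argument is chosen continuously in a thin strip below the real interval under consideration. The limit exists at poles of $f$ as well.

\begin{theorem}\label{thm:one}
Let $d=1$ and $V_1,V_2\ne0$.
\begin{enumerate}[label=(\roman*)]
\item For each $R>0$ there are $C$ and $L_0$ such that
\[
\Big|N(L;a,b,c)-\frac{(b-a)L}{\pi}\Big|\le C
\]
whenever $L\ge L_0$, $-R\le a<b\le R$ and $CL^{-1}\log L\le c\le R$.
\item Fix $0<a<b$ and $c>0$. Suppose that $Y$ has $n_Y$ zeros in the interior of the box and no non-real zeros on its boundary. Then
\[
\limsup_{L\to\infty}\Big|N(L;a,b,c)-\frac{(b-a)L}{\pi}+\frac{\vartheta(b)-\vartheta(a)}{2\pi}-n_Y\Big|\le1,
\]
with equality if $a/b$ is irrational.
\end{enumerate}
\end{theorem}

The local approximations of \cite{FH} are replaced here by one exact quantization condition. Choose $\delta>0$ so that $X$ and $Y$ have no zeros in
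\[
S=\{t-iy:\ |t|\le R,\ 0<y\le\delta\},
\]
and fix a branch of $\log f$ on $S$. By \eqref{fbig}, $f$ has no zeros in $\overline S$, and its poles there form a finite set $\mathcal P\subset\bbR$. Hence on $S$ the function $\arg f$ is bounded, and for some $p\ge0$
\begin{equation}\label{fbounds}
|f(t-iy)|\le C_0y^{-p},\qquad |f'(k)/f(k)|\le C_0\big(1+\dist(k,\mathcal P)^{-1}\big).
\end{equation}

\begin{proposition}\label{prop:curve}
For large $L$ there is a smooth function $y_L$ on $[-R,R]\setminus\{0\}$, with $0<y_L\le CL^{-1}\log L$, such that
\[
\theta_L(t)=2Lt-\arg f(t-iy_L(t))
\]
has positive derivative, and the resonances in $S$ with nonzero real part are the points $t-iy_L(t)$ with $\theta_L(t)\in2\pi\bbZ$. At most one resonance in $S$ is purely imaginary. All resonances in $S$ are simple.
\end{proposition}

\begin{proof}
Put $\Theta(k)=2Lk+i\log f(k)$, so that $e^{i\Theta}=e^{2ikL}/f$. The resonances in $S$ are the points where $\Theta\in2\pi\bbZ$. They lie on the zero set of
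\[
\Im\Theta(t-iy)=\log|f(t-iy)|-2Ly.
\]
If $\dist(k,\mathcal P)\le2C_0/L$, then $2Ly\le4C_0$ while $\log|f|\ge\log L-C$. So for large $L$ the zero set contains no such point. On the zero set \eqref{fbounds} therefore gives $|f'/f|\le L$, and hence
\[
\Re\Theta'\ge L,\qquad \partial_y\Im\Theta(t-iy)=-\Re\Theta'<0 .
\]
It follows that the resonances are simple and that for each $t$ there is at most one zero in $y$. For $t\ne0$ there is exactly one, $y_L(t)$, because $\Im\Theta$ is positive for small $y$ by \eqref{fbig} and negative at $y=\delta$. It is smooth by the implicit function theorem. If $y_L\ge1/L$, then $2Ly_L\le p\log L+\log C_0$ by \eqref{fbounds}. Finally $\theta_L(t)=\Theta(t-iy_L(t))$, so $\theta_L'/\Theta'=1-iy_L'$. Taking real parts shows that $\theta_L'>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one}]
If $0\notin[a,b]$, the number of resonances in $S$ with real part in $[a,b]$ is the number of integers in $[\theta_L(a)/2\pi,\theta_L(b)/2\pi]$. This differs by at most $1$ from the length of the interval, which is $(b-a)L/\pi+O(1)$. If $0\in[a,b]$, we apply this on both sides of $0$. Below $S$ the resonances are the zeros of $Y-e^{-2ikL}X$, which converges to $Y$ locally uniformly in $\Im k<0$. By Hurwitz's theorem their number in $|\Re k|\le R$, $-R\le\Im k\le-\delta$ is bounded. This proves (i).

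For (ii) take $R>\max(b,c)$ and $\delta<c$. For large $L$ the part of the box below $S$ contains exactly $n_Y$ resonances, and $\theta_L(t)=2Lt-\vartheta(t)+o(1)$ at $t=a$ and $t=b$. This gives the inequality. If $a/b$ is irrational, Kronecker's theorem provides arbitrarily large $L$ for which $\theta_L(a)/2\pi$ is just below an integer and $\theta_L(b)/2\pi$ is just above one. This gives equality.
\end{proof}

\section{Resonances as $L\to\infty$ when $d\ge2$: near the real axis}\label{sec:strings}

\begin{definition}
The pair $V$ has {\it definite faces} if there are $t_1,t_2\in\bbR$ such that each of the functions $1_{\{x_d>t_1\}}V_1$ and $1_{\{x_d<t_2\}}V_2$ is either nonnegative or nonpositive, and neither vanishes almost everywhere.
\end{definition}

Nothing is assumed about the potentials behind these faces. Put $\gamma_m=m+(d-1)/2$ for $m=0,1,2,\dots$

\begin{theorem}\label{thm:strings}
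Let $d\ge2$ and $0<a<b$, and let $V$ have definite faces. If $0<\gamma<\gamma_0$, then $N(L;a,b,\gamma L^{-1}\log L)=0$ for large $L$. If $\gamma_m<\gamma<\gamma_{m+1}$, then for some $\epsilon>0$
\[
N\Big(L;a,b,\frac{\gamma\log L}{L}\Big)=\binom{m+d-1}{d-1}\frac{(b-a)L}{\pi}+O(L^{1-\epsilon}).
\]
The remainder is $O(\log L)$ if $[a,b]$ avoids a discrete subset of $(0,\infty)$ depending on $V$ and $m$. In particular, $N(L;a,b,c)/L\to\infty$ for every $c>0$.
\end{theorem}

By Rellich's uniqueness theorem, $I+V_jR_0(k)$ is invertible for $k>0$. So $T_1$ and $T_2$ are analytic and bounded in a small complex neighbourhood $\mathcal U$ of $[a,b]$, and we must count the zeros of $\Phi_L$ there.

We begin by separating the transverse modes. Let $\Omega_+=\{\Re k>0\}\cup\{\Im k>0\}$. For $k\in\Omega_+$ and $\eta\in\bbR^{d-1}$ define, with principal branches,
\[
q=(|\eta|^2-2ik)^{1/2},\qquad\zeta=(q\eta,\ k+i|\eta|^2)\in\bbC^d,\qquad\phi_\pm(\eta,x)=q^{(d-3)/2}e^{\pm i\zeta\cdot x}.
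\]
For bounded $x$ we have $|\partial_\eta^\alpha\phi_\pm|\le C_\alpha e^{C|\eta|^2}$, locally uniformly in $k$, with $C$ independent of $k$ and $\alpha$. For bounded $x=(x_\perp,x_d)$ and large $L$,
\begin{equation}\label{gauss}
G(k,L\e+x)=\frac{e^{ikL}}{(2\pi)^{d-1}}\int_{\bbR^{d-1}}e^{-L|\eta|^2}q^{d-3}e^{i\zeta\cdot x}\,d\eta .
\end{equation}
Indeed, for $k=i\kappa$ with $\kappa>0$, the Fourier transform in $x_\perp$ gives
\[
G(i\kappa,L\e+x)=\frac1{(2\pi)^{d-1}}\int e^{i\xi\cdot x_\perp}\,\frac{e^{-(L+x_d)\sqrt{|\xi|^2+\kappa^2}}}{2\sqrt{|\xi|^2+\kappa^2}}\,d\xi .
\]
Under the substitution $\xi=q\eta$ the square root becomes $\kappa+|\eta|^2$, and $d\xi=2(\kappa+|\eta|^2)q^{d-3}d\eta$. This proves \eqref{gauss} for $k=i\kappa$, and both sides are analytic in $\Omega_+$.

Let $\phi_{\pm,\alpha}(x)=(2^{|\alpha|}\alpha!)^{-1/2}\partial_\eta^\alpha\phi_\pm(0,x)$. There are $n=\binom{m+d-1}{d-1}$ multi-indices with $|\alpha|\le m$. Define the $n\times n$ matrices
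\[
M_1^0=\Big[\int_B\phi_{-,\alpha}\,T_1\phi_{-,\alpha'}\,dx\Big]_{|\alpha|,|\alpha'|\le m},\qquad
M_2^0=\Big[\int_B\phi_{+,\alpha}\,T_2\phi_{+,\alpha'}\,dx\Big]_{|\alpha|,|\alpha'|\le m}.
\]
They take the place of the reflection coefficients. The function $\tau_m=\det M_1^0\det M_2^0$ is meromorphic in $\Omega_+$, analytic in $\mathcal U$, and independent of $L$.

\begin{proposition}\label{prop:line}
The following hold uniformly for $k\in\mathcal U$ as $L\to\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma<\gamma_0$, then $\Phi_L(k)=1+o(1)$ for $\Im k\ge-\gamma L^{-1}\log L$.
\item For every $\gamma$ there is $C$ such that $|\Phi_L(k)|\le L^C$ for $\Im k\ge-\gamma L^{-1}\log L$.
\item If $\gamma_m<\gamma<\gamma_{m+1}$, there are $\beta>0$ and constants $c_L\ne0$ such that
\[
\Phi_L(k)=c_Le^{2inkL}\big(\tau_m(k)+O(L^{-\beta})\big)\qquad\text{for }\Im k=-\gamma L^{-1}\log L.
\]
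\end{enumerate}
\end{proposition}

\begin{proof}
Let $d\mu=\pi^{-(d-1)/2}e^{-|s|^2}ds$ on $\bbR^{d-1}$. Let $h_\alpha$ be the orthonormal Hermite polynomials in $L^2(\mu)$, and let $\Pi$ be the orthogonal projection onto polynomials of degree at most $m$. Let $J_\pm:L^2(B)\to L^2(\mu)$ have kernel $\phi_\pm(s/\sqrt L,x)$. Then \eqref{gauss} says
\[
G_L=e^{ikL}(4\pi L)^{-\gamma_0}J_-^TJ_+ .
\]
Since $\|J_\pm\|_2$ is bounded, $\|G_L\|_1=O(L^{\gamma-\gamma_0})$ for $\Im k\ge-\gamma L^{-1}\log L$. This proves (i).

Integration by parts gives $\int h_\alpha u\,d\mu=(2^{|\alpha|}\alpha!)^{-1/2}\int\partial^\alpha u\,d\mu$, so
\[
\int h_\alpha(s)\,\phi_\pm(s/\sqrt L,x)\,d\mu(s)=L^{-|\alpha|/2}\big(\phi_{\pm,\alpha}(x)+O(L^{-1/2})\big).
\]
Taylor's formula gives $\|(I-\Pi)J_\pm\|_2=O(L^{-(m+1)/2})$. Define
\begin{gather*}
Dh_\alpha=L^{-\min(|\alpha|,m+1)/2}h_\alpha,\qquad Z=e^{ikL}(4\pi L)^{-\gamma_0}D^2,\\
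M_1=D^{-1}J_-T_1J_-^TD^{-1},\qquad M_2=D^{-1}J_+T_2J_+^TD^{-1}.
\end{gather*}
Then $\|M_j\|_1$ is bounded and $\Pi M_j\Pi=M_j^0+O(L^{-1/2})$. By \eqref{Phi} and cyclicity of the determinant,
\begin{equation}\label{block}
\Phi_L=\det(I-ZM_1ZM_2)=\det\begin{bmatrix}I&ZM_1\\ZM_2&I\end{bmatrix}.
\end{equation}
To prove (ii), choose $m$ with $\gamma_{m+1}>\gamma$. Then $\Pi ZM_j$ has rank at most $n$ and norm $O(L^\gamma)$, while $\|(I-\Pi)ZM_j\|_1=O(1)$. Now apply \eqref{SS}.

For (iii) let $\beta=\min(\gamma-\gamma_m,\gamma_{m+1}-\gamma)\le1/2$ and $Z_1=Z\Pi+I-\Pi$. On the given line $|e^{ikL}|=L^\gamma$, so
\[
\|Z_1^{-1}-(I-\Pi)\|_1=O(L^{-\beta}),\qquad\|Z_1^{-1}Z-\Pi\|=O(L^{-\beta}).
\]
Factoring $Z_1$ out of both rows of \eqref{block}, we obtain
\[
\Phi_L=(\det Z_1)^2\left(\det\begin{bmatrix}I-\Pi&\Pi M_1\\\Pi M_2&I-\Pi\end{bmatrix}+O(L^{-\beta})\right).
\]
The last operator is block triangular with respect to the projection $\Pi\oplus\Pi$. Its determinant is
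\[
(-1)^n\det(\Pi M_1\Pi)\det(\Pi M_2\Pi)=(-1)^n\tau_m+O(L^{-1/2}),
\]
where the determinants on the left are taken on the range of $\Pi$. Since $\det Z_1$ is a nonzero constant times $e^{inkL}$, (iii) follows.
\end{proof}

The hypothesis on the faces is used only in the next lemma.

\begin{lemma}\label{lem:tau}
If $V$ has definite faces, then $\tau_m\not\equiv0$ for every $m$.
\end{lemma}

\begin{proof}
We show that $M_1^0(i\kappa)$ is invertible for large $\kappa$. The proof for $M_2^0$ is the same with $x$ replaced by $-x$. At $k=i\kappa$ we have $\overline{\phi_-(\eta,x)}=\phi_-(-\eta,x)$, so $\overline{\phi_{-,\alpha}}=(-1)^{|\alpha|}\phi_{-,\alpha}$. Moreover $e^{-\kappa x_d}\phi_{-,\alpha}$ is a polynomial in $x$ whose top order part is a nonzero multiple of $x_\perp^\alpha$. These polynomials are linearly independent. So it suffices to show that $\langle u,T_1u\rangle\ne0$ when $u=e^{\kappa x_d}p(x)$ and $p\ne0$ is a polynomial of degree at most $m$.

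We have $T_1=V_1-V_1(-\Delta+V_1+\kappa^2)^{-1}V_1$, and the resolvent has norm $O(\kappa^{-2})$. For large $\kappa$, therefore,
\[
\Big|\langle u,T_1u\rangle-\int V_1|u|^2\Big|\le\frac12\int|V_1||u|^2 .
\]
Choose $t'>t_1$ such that $V_1\ne0$ on a subset of $\{x_d>t'\}$ of positive measure. All norms on polynomials of degree at most $m$ are equivalent, so
\[
|\langle u,T_1u\rangle|\ge\frac12\int_{x_d>t_1}|V_1||u|^2-\frac32\int_{x_d\le t_1}|V_1||u|^2\ge\big(C^{-1}e^{2\kappa t'}-Ce^{2\kappa t_1}\big)\|p\|^2 .
\]
This is positive for large $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strings}]
The case $\gamma<\gamma_0$ is Proposition \ref{prop:line}(i). Let $\gamma_m<\gamma<\gamma_{m+1}$ and $h=\gamma L^{-1}\log L$. For $t\in[a,b]$ we have $\Phi_L(t)=1+o(1)$, and $|\Phi_L|\le L^C$ on the disk $|k-t|\le4h$. By Jensen's formula there are $O(\log L)$ zeros in $|k-t|\le2h$. Hence for $[a',b']\subset[a,b]$
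\begin{equation}\label{crude}
N(L;a',b',h)\le C\big((b'-a')L+\log L\big).
\end{equation}
Now apply Jensen's formula to $z\mapsto\Phi_L(t-iz)+\overline{\Phi_L(t-i\bar z)}$, as in Backlund's treatment of the zeta function. It shows that $\Re\Phi_L$ vanishes $O(\log L)$ times on the segment from $t$ to $t-ih$. So $\arg\Phi_L$ changes by $O(\log L)$ along this segment, provided it contains no resonance.

By Lemma \ref{lem:tau}, $\tau_m$ has finitely many zeros in $[a,b]$. Let $p\ge1$ bound their orders, put $\epsilon=\beta/(2p)$, and remove from $[a,b]$ the points within $L^{-\epsilon}$ of a zero. By \eqref{crude} this discards $O(L^{1-\epsilon})$ resonances. Boundedly many intervals $[a',b']$ remain. At a cost of $O(\log L)$ we may shrink each slightly, so that the vertical sides of the box below it contain no resonance.

On the bottom of such a box $|\tau_m|\ge C^{-1}L^{-\beta/2}$. The change in $\arg\tau_m$ along the bottom is bounded, because near $[a,b]$ the function $\tau_m$ is a polynomial times a function without zeros. By Proposition \ref{prop:line}(iii), $\arg\Phi_L$ increases by $2n(b'-a')L+O(1)$ along the bottom. It changes by $o(1)$ along the top. The argument principle gives
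\[
N(L;a',b',h)=\frac{n(b'-a')L}{\pi}+O(\log L),
\]
and we add these formulas. If $\tau_m$ has no zero in $[a,b]$, nothing needs to be removed. The last assertion of the theorem follows because $m$ is arbitrary.
\end{proof}

\section{Resonances as $L\to\infty$ when $d\ge2$: a fixed box}\label{sec:weyl}

In a fixed box the number of modes that matter grows with $L$, so the finite matrices of Section \ref{sec:strings} no longer suffice. Put
\[
\Lambda=\frac{L^d}{(\log L)^{d-1}},\qquad \mathcal C=\frac{2(b-a)}{\pi\,(d-1)!}\Big(\frac c2\Big)^{d-1}.
\]

\begin{definition}
A pair $W=(W_1,W_2)$ is {\it definite} if each $W_j$ is either nonnegative or nonpositive, and each $|W_j|$ has a positive lower bound on some ball.
\end{definition}

\begin{theorem}\label{thm:weyl}
Let $d\ge2$, $a<b$ and $c>0$, with $a>0$ if $d$ is even. Write $N_V(L)=N(L;a,b,c)$. Let $\mathcal V$ be a finite dimensional real vector space of pairs of potentials that contains a definite pair $W$.
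\begin{enumerate}[label=(\roman*)]
\item For every pair $V$, whether in $\mathcal V$ or not, $N_V(L)=O(\Lambda)$.
\item For all $\epsilon,R,M>0$, the set
\[
\{V\in\mathcal V:\ \|V\|\le R,\ |N_V(L)/\Lambda-\mathcal C|>\epsilon\}
\]
has Lebesgue measure $O(L^{-M})$ as $L\to\infty$.
\item For almost every $V\in\mathcal V$,
\[
N_V(L)/\Lambda\longrightarrow\mathcal C
\]
as $L\to\infty$ through the integers, and also as $L\to\infty$ outside a set of finite Lebesgue measure depending on $V$. The same holds for $V=gW$ for all $g\in\bbR$ outside a set of Hausdorff dimension zero.
\end{enumerate}
\end{theorem}

\begin{remark}
Every pair lies in such a space $\mathcal V$ of dimension at most two, so the potentials in (ii) and (iii) may change sign. Using boxes with rational corners, one can choose the exceptional sets in (iii) independently of the box. Every point of the lower half plane (with $\Re k>0$ if $d$ is even) is then a limit of resonances of $H_L$.
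\end{remark}

Define
\[
u_L(k,V)=\Lambda^{-1}\log|F_L(k,V)|,\qquad U(t)=\frac{2^{3-d}}{d!}\,t_+^d,\qquad u_0(k)=U(-\Im k),
\]
where $t_+=\max(t,0)$. The measure $(2\pi)^{-1}\Delta u_L$ is the counting measure of the zeros of $F_L$ divided by $\Lambda$. The measure $(2\pi)^{-1}\Delta u_0$ is absolutely continuous, and it gives the box the mass $(b-a)U'(c)/2\pi=\mathcal C$. So our aim is to show that $u_L\to u_0$.

We will use the following compactness theorem \cite[Theorem 4.1.9]{H}. Let $v_n$ be subharmonic in a connected open set, locally uniformly bounded above, and bounded below at one point. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along this subsequence $\Delta v_n\to\Delta v$ weakly as measures, and
\begin{equation}\label{hartogs}
\limsup_n\ \max_K(v_n-\varphi)\le\max_K(v-\varphi)
\end{equation}
for compact $K$ and continuous $\varphi$.

The function $U$ comes from the next lemma, which is proved in the first Appendix. Let $n_\ell$ be the dimension of the span of the spherical harmonics of degree at most $\ell$, and let $\ell(j)$ be the least $\ell$ with $n_\ell\ge j$. For $C>0$ put
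\[
\pi_j(C)=C^{\ell(j)+1}/\ell(j)!\,.
\]
For a ball $B'$ centred at $0$, let $E(k):L^2(B')\to L^2(\bbS)$ have kernel $e^{ik\omega\cdot x}$.

\begin{lemma}\label{lem:sphere}
\begin{enumerate}[label=(\roman*)]
\item For $k$ in a bounded set there is $C$ such that $s_j(E(k))\le\pi_j(C)$ for all $j$.
\item For $y>0$ and nonempty open $\Sigma\subset\bbS$ there is $c_0>0$ such that $s_j(1_\Sigma E(-iy))\ge\pi_j(c_0)$ for all $j$.
\item For each $C>0$, uniformly for $t$ bounded above,
\[
\lim_{L\to\infty}\frac2\Lambda\sum_j\log\big(1+e^{tL}\pi_j(C)^2\big)=\lim_{L\to\infty}\frac2\Lambda\sum_j\log^+\big(e^{tL}\pi_j(C)^2\big)=U(t).
\]
\end{enumerate}
\end{lemma}

We need an upper bound that holds for very small and for rather large complex potentials.

\begin{proposition}\label{prop:upper}
Let $y=-\Im k$. Uniformly for $k$ in a compact subset of $\Omega$ and complex $V$ with $\|V\|\le L^{1/d}$,
\[
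u_L(k,V)\le U\big(y+L^{-1}\log\|V\|\big)+o(1).
\]
In particular $u_L(k,V)\le u_0(k)+o(1)$.
\end{proposition}

\begin{proof}
We have $\|A^d\|_1\le CL$ and $\|P\|\le CL^{(d-1)/d}$. If $y\le0$, then \eqref{GLbound} gives $\log|F_L|\le CL=o(\Lambda)$. If $y>0$, then by \eqref{stone}, with $B'=B$,
\begin{equation}\label{split}
\bG(k)=\bG(-k)+\varrho(k)\begin{bmatrix}0&Q\\Q^T&0\end{bmatrix},\qquad Q=E(-k)^Te^{ikL\omega_d}E(k).
\end{equation}
Here $\|V\bG(-k)P\|_1\le CL$ and $|e^{ikL\omega_d}|\le e^{yL}$. The matrix in \eqref{split} has the singular values of $Q$, each repeated twice. By \eqref{SS}, \eqref{horn} and Lemma \ref{lem:sphere}(i),
\begin{align}
\log|F_L|&\le CL+2\sum_j\log\big(1+CL\|V\|\,s_j(Q)\big)\notag\\
&\le CL+2\sum_j\log\big(1+CL\|V\|e^{yL}\pi_j(C)^2\big).\label{upsum}
\end{align}
Apply Lemma \ref{lem:sphere}(iii) with $t=y+L^{-1}\log(CL\|V\|)$.
\end{proof}

This bound is attained on the imaginary axis, for an exponentially small coupling constant with a suitable phase.

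\begin{proposition}\label{prop:axis}
Let $W$ be definite and $0<t<y$. There is $\theta\in\bbC$ with $|\theta|=1$ such that
\[
\liminf_{L\to\infty}u_L\big(-iy,\ \theta e^{(t-y)L}W\big)\ge U(t).
\]
\end{proposition}

\begin{proof}
Let $k=-iy$, $g=\theta e^{(t-y)L}$ and $V=gW$. Since $g\to0$, we have $F_\infty\to1$, and it suffices to estimate $\Phi_L$. Write $W_j=\varsigma_jw_j^2$ with $\varsigma_j=\pm1$ and $w_j\ge0$, and let $\varsigma$ and $w$ be the corresponding diagonal operators. With $\tilde A=g\varsigma w\diag(R_0,R_0)w$ we have $(I+A)w=w(I+\tilde A)$. So \eqref{Phi} and cyclicity give
\[
\Phi_L=\det\big(I+g\varsigma w\bG w\,(I+\tilde A)^{-1}\big).
\]
The operator $Q$ in \eqref{split} now has the real kernel $\int_\bbS e^{y\omega\cdot(L\e+x'-x)}d\omega$. Put $\tilde Q=|g\varrho|\,w_1Qw_2$. Then
\[
g\varsigma w\bG w=X+\frac{g\varrho}{|g\varrho|}\begin{bmatrix}0&\varsigma_1\tilde Q\\\varsigma_2\tilde Q^*&0\end{bmatrix},\qquad\|X\|_1+\|\tilde A\|=O(|g|).
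\]
The matrix is self-adjoint if $\varsigma_1=\varsigma_2$ and skew-adjoint otherwise. We choose $\theta$ so that the second term is $iS$ with $S$ self-adjoint. Then
\[
\Phi_L=\det(I+iS)\det(I+X'),\qquad X'=(I+iS)^{-1}(X-iS\tilde A)(I+\tilde A)^{-1}.
\]
We have $\|(I+iS)^{-1}\|\le1$. Estimating as in \eqref{upsum},
\[
\|(I+iS)^{-1}S\|_1\le\sum_j\min(1,s_j(S))\le2\sum_j\log(1+s_j(S))=O(\Lambda).
\]
Thus $\|X'\|_1=O(\Lambda|g|)\to0$, and
\begin{equation}\label{lowsum}
\log|\Phi_L|=\sum_j\log\big(1+s_j(\tilde Q)^2\big)+o(1)\ge2\sum_j\log^+s_j(\tilde Q)+o(1).
\end{equation}

Choose points $x^1,x^2$ and a ball $B'$ centred at $0$ such that $w_j$ has a positive lower bound on $x^j+B'$. Restrict the kernel of $Q$ to $x=x^1-\xi$ and $x'=x^2+\xi'$ with $\xi,\xi'\in B'$. With $E=E(-iy)$, this gives the positive operator
\[
Q'=E^*e^{y\omega\cdot(L\e+x^2-x^1)}E
\]
on $L^2(B')$, and $s_j(w_1Qw_2)\ge C^{-1}s_j(Q')$. For $\delta>0$ let $\Sigma=\{\omega:y\omega_d>y-\delta\}$. Then $Q'\ge C^{-1}e^{(y-\delta)L}E^*1_\Sigma E$. By Lemma \ref{lem:sphere}(ii),
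\[
s_j(\tilde Q)\ge C^{-1}e^{(t-\delta)L}\pi_j(c_0)^2 .
\]
By \eqref{lowsum} and Lemma \ref{lem:sphere}(iii) the lower limit is at least $U(t-\delta)$, and $\delta$ is arbitrary.
\end{proof}

Since $u_0$ is not harmonic, the inequality $u_L\le u_0+o(1)$ does not let us spread equality from one point to others. We get around this by making the coupling constant depend on $k$.

\begin{proposition}\label{prop:spread}
Let $W$ be definite, let $D$ be a closed disk in $\Im k<0$, and let $\delta>0$. For all large $L$ there are $k_L\in D$ and $g_L\in\bbC$ with $|g_L|\le1$ such that
\[
u_L(k_L,g_LW)\ge u_0(k_L)-\delta .
\]
\end{proposition}

\begin{proof}
Let $-t$ be the imaginary part of the centre of $D$, and take $\theta$ from Proposition \ref{prop:axis} with $y=t+1$. On the half plane $\mathbb H=\{\Im k<-t\}$ put
\[
g(k)=\theta e^{tL}e^{-ikL},\qquad v_L(k)=u_L\big(k,g(k)W\big).
\]
Since $g$ is analytic, $v_L$ is subharmonic. We have $|g(k)|=e^{(t+\Im k)L}<1$, so Proposition \ref{prop:upper} gives $v_L\le U(t)+o(1)$ locally uniformly in $\mathbb H$. Proposition \ref{prop:axis} gives $v_L(-i(t+1))\ge U(t)-o(1)$.

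Thus every sequence $L\to\infty$ has a subsequence along which $v_L$ converges in $L^1_{\rm loc}$ to a subharmonic function $v\le U(t)$. By \eqref{hartogs}, $v(-i(t+1))=U(t)$, so $v$ is constant by the maximum principle. Hence $v_L\to U(t)$ in $L^1_{\rm loc}(\mathbb H)$. The set of $k\in D\cap\mathbb H$ with $u_0(k)<U(t)+\delta/2$ has nonempty interior. For large $L$ it therefore contains a point $k_L$ with $v_L(k_L)>U(t)-\delta/2$. Take $g_L=g(k_L)$.
\end{proof}

It remains to pass from one complex potential to most real ones. For this we use a lemma of Cartan type, proved in the second Appendix. Fix $R\ge1$, $0<s\le1$ and a Borel measure $\sigma$ on $[-R,R]$ such that
\begin{equation}\label{frostman}
\sigma(I)\le|I|^s\quad\text{for every interval }I.
\end{equation}
Lebesgue measure is the main example. Write $\sigma^\nu$ for the product measure on $[-R,R]^\nu$.

\begin{lemma}\label{lem:cartan}
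Let $\rho\ge(6R)^2$, $\alpha>0$ and $\lambda\ge10$. Let $\varphi$ be entire on $\bbC^\nu$, with $|\varphi(z)|\le1$ when $\max_i|z_i|\le\rho$. Suppose that $|\varphi(z^0)|\ge e^{-\alpha}$ at a point with $\max_i|z_i^0|\le R$. Then
\[
\sigma^\nu\{z\in[-R,R]^\nu:\ |\varphi(z)|<e^{-\lambda^\nu\alpha}\}\le e\nu(2R)^{\nu-1}\rho^{-s\lambda/4}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Let $L_n\to\infty$ and let $V^n$ be a bounded sequence of pairs. By Propositions \ref{prop:F} and \ref{prop:upper}, the functions $u_{L_n}(\cdot,V^n)$ are locally bounded above by $u_0+o(1)$, and they tend to $0$ at $i\kappa$. So a subsequence converges in $L^1_{\rm loc}(\Omega)$ to a subharmonic function $u\le u_0$ with $u(i\kappa)=0$. By the maximum principle,
\begin{equation}\label{limitu}
u\le u_0\ \text{ in }\Omega,\qquad u=u_0=0\ \text{ in }\Im k>0 .
\end{equation}
Along the subsequence the measures $\Delta u_{L_n}$ converge, so they are bounded on the box. Since $L_n$ was arbitrary, this proves (i).

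Identify $\mathcal V$ with $\bbR^\nu$ by a basis whose first element is $W$. It suffices to work in a cube $[-R,R]^\nu$ with $R\ge1$, and we prove (ii) with $\sigma^\nu$ in place of Lebesgue measure. For a closed disk $D$ in $\Im k<0$ and $\delta>0$, let
\[
\mathcal B_L(D,\delta)=\Big\{V\in[-R,R]^\nu:\ \max_{k\in D}\big(u_L(k,V)-u_0(k)\big)<-\delta\Big\}.
\]
We claim that
\begin{equation}\label{bad}
\sigma^\nu(\mathcal B_L(D,\delta))=O(L^{-M})\quad\text{for every }M.
\end{equation}
Let $\rho=L^{1/(2d)}$, $\lambda=\max(10,8dM/s)$ and $\delta'=\delta/(2\lambda^\nu)$. Take $k_L$ and $g_L$ from Proposition \ref{prop:spread} with $\delta'$ in place of $\delta$. For $V\in\bbC^\nu$ set
\[
\varphi(V)=e^{-\Lambda(u_0(k_L)+\delta')}F_L(k_L,V).
\]
For large $L$ we have $\|V\|\le L^{1/d}$ on the polydisk of radius $\rho$, so $|\varphi|\le1$ there by Proposition \ref{prop:upper}. Also $|\varphi(g_LW)|\ge e^{-\alpha}$ with $\alpha=2\delta'\Lambda$. On $\mathcal B_L(D,\delta)$ we have $|\varphi|<e^{-\delta\Lambda}=e^{-\lambda^\nu\alpha}$. So \eqref{bad} follows from Lemma \ref{lem:cartan}.

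List the closed disks in $\Im k<0$ with rational centre and radius as $D_1,D_2,\dots$ Given $\epsilon>0$, we show that for some $n$
\begin{equation}\label{good}
|N_V(L)/\Lambda-\mathcal C|\le\epsilon\quad\text{if } L\ge n\text{ and }V\in[-R,R]^\nu\setminus\bigcup_{i\le n}\mathcal B_L(D_i,1/n).
\end{equation}
Otherwise there is a counterexample $(L_n,V^n)$ for every $n$. Pass to a subsequence with a limit $u$ as in \eqref{limitu}. By \eqref{hartogs}, $\max_{D_i}(u-u_0)\ge0$ for every $i$. Since $u-u_0$ is upper semicontinuous and nonpositive, $u=u_0$ in $\Im k<0$. Hence $u=u_0$ almost everywhere in $\Omega$, and $\Delta u_{L_n}\to\Delta u_0$. The limit gives no mass to the boundary of the box, so $N_{V^n}(L_n)/\Lambda\to\mathcal C$ by Proposition \ref{prop:F}. This contradiction proves \eqref{good}. Together, \eqref{bad} and \eqref{good} give (ii).

For (iii), note that $N_V(L)$ is a Borel function of $(L,V)$, and use (ii) with $M=2$ and $\epsilon=1/j$, $j=1,2,\dots$ The Borel--Cantelli lemma gives convergence through the integers for $\sigma^\nu$-almost every $V$. By Fubini's theorem, for $\sigma^\nu$-almost every $V$ each of the sets
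\[
\mathcal L_j=\{L:|N_V(L)/\Lambda-\mathcal C|>1/j\}
\]
has finite measure. Choose $L_j$ so that $\mathcal L_j\cap[L_j,\infty)$ has measure less than $2^{-j}$. Convergence then holds outside the union of these tails. Taking $\sigma$ to be Lebesgue measure gives the first assertion of (iii).

Finally let $\mathcal V=\bbR W$. The exceptional values of $g$ form a Borel set which is null for every $\sigma$ satisfying \eqref{frostman}, for all $s$ and $R$. By Frostman's lemma, a Borel set of positive Hausdorff dimension carries a nonzero measure of this kind. So the exceptional set has dimension zero.
\end{proof}

\section{The two laws and the exceptional potentials}\label{sec:disc}

It is tempting to derive \eqref{intro:weyl} by putting $\gamma=cL/\log L$ in \eqref{intro:strings}. This gives the right answer for $d=2$, but in general it is too large by the factor $2^{d-2}$. So for $d\ge3$ the law for strings does not persist to fixed depth. There the relevant degrees $\ell$ are of order $L/\log L$, and factorials, which were harmless constants in Section \ref{sec:strings}, compete with powers of $L$.

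The statement one would most like to have is \eqref{intro:weyl} for all real $V_1,V_2\ne0$, with no restriction on $L$. We have neither proved nor disproved this, even for definite pairs. For a given pair with definite faces and unrestricted $L$, our results on a fixed box say only that $N(L;a,b,c)/L\to\infty$ and $N(L;a,b,c)=O(\Lambda)$. By \eqref{good}, what is missing is a lower bound on $|F_L|$, for the given potential, at one point in each small disk.

A proof for all potentials would have to use the fact that they are real. For odd $d\ge3$, Christiansen \cite{C2} showed that a bounded compactly supported potential of the form $e^{i\phi}U_1(r)U_2(x_3,\dots,x_d)$, where $(r,\phi)$ are polar coordinates in the first two variables, has no resonances. The sum of such a potential and its translate by $L\e$ has the same form. So for these complex pairs $N(L;a,b,c)=0$ for all $L$.

\section{Appendix: Proof of Lemma \ref{lem:sphere}}

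If $Y_\ell$ is a spherical harmonic of degree $\ell$, the Funk--Hecke formula gives
\[
\int_\bbS e^{z\omega\cdot\omega'}Y_\ell(\omega')\,d\omega'=\lambda_\ell(z)Y_\ell(\omega),\qquad
\lambda_\ell(z)=2\pi^{d/2}\sum_{p\ge0}\frac{(z/2)^{\ell+2p}}{p!\,\Gamma(\ell+p+d/2)} .
\]
For bounded $z$ we have $|\lambda_\ell(z)|\le C^{\ell+1}/\ell!$. Let $\Pi_\ell$ be the projection onto harmonics of degree $\ell$. Using polar coordinates in $B'$, we get $\|\Pi_\ell E(k)\|\le C^{\ell+1}/\ell!$ with a new $C$. The operator $\sum_{\ell<\ell(j)}\Pi_\ell E(k)$ has rank less than $j$, so $s_j(E(k))\le\sum_{\ell\ge\ell(j)}C^{\ell+1}/\ell!$. This proves (i).

For (ii), let $\varphi(x)=\sum_{l\le\ell}Y_l(x/|x|)$. These functions form a subspace of $L^2(B')$ of dimension $n_\ell$. If $B'$ has radius $r_0$, then $E(-iy)\varphi=\sum_{l\le\ell}\beta_lY_l$, where
\[
\beta_l=\int_0^{r_0}\lambda_l(yr)r^{d-1}dr\ge c_1^{l+1}/l!
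\]
for some $c_1\in(0,1)$. The inequality comes from the term $p=0$ of the series. Hence $\|E(-iy)\varphi\|\ge C^{-1}c_1^{\ell+1}\|\varphi\|/\ell!$.

We now use the spectral inequality of Jerison and Lebeau \cite{JL}. If $\Sigma$ is a nonempty open subset of a compact connected Riemannian manifold, then every linear combination $Y$ of eigenfunctions of the Laplacian with eigenvalues at most $\mu^2$ satisfies $\|Y\|_{L^2}\le Ce^{C\mu}\|Y\|_{L^2(\Sigma)}$. Here we may take $\mu=\ell+d$. It follows that $\|1_\Sigma E(-iy)\varphi\|\ge c_0^{\ell+1}\|\varphi\|/\ell!$ on the subspace. The max--min principle, with $\ell=\ell(j)$, gives (ii).

For (iii), fix $t$ and put $K=L/\log L$ and $\xi_\ell=e^{tL}(C^{\ell+1}/\ell!)^2$. Uniformly for $\ell\le(|t|+1)K$, Stirling's formula gives $\log\ell!=\ell\log L+o(L)$. So in this range
\[
\log\xi_\ell=L\big(t-2\ell/K+o(1)\big),
\]
and both $\log(1+\xi_\ell)$ and $\log^+\xi_\ell$ equal $L(t-2\ell/K)_++o(L)$. At the end of the range $\xi_\ell\le e^{-L}$, and beyond it $\xi_{\ell+1}\le\xi_\ell/2$. The value $\ell$ occurs $n_\ell-n_{\ell-1}$ times in the sums, where
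\[
n_\ell=\binom{\ell+d-1}{d-1}+\binom{\ell+d-2}{d-1}\sim\frac{2\ell^{d-1}}{(d-1)!}.
\]
So the terms beyond the range contribute $o(1)$. Since $\Lambda=LK^{d-1}$, both expressions in (iii) converge to
\[
2\int_0^\infty(t-2r)_+\,\frac{2r^{d-2}}{(d-2)!}\,dr=\frac{8}{d!}\Big(\frac{t_+}2\Big)^d=U(t).
\]
They are nonnegative and nondecreasing in $t$, while $U$ is continuous and vanishes for $t\le0$. Hence the convergence is uniform for $t$ bounded above. \qed

\section{Appendix: Proof of Lemma \ref{lem:cartan}}

First let $\nu=1$. Let $\mathcal E$ be the set in the lemma, and suppose that $m=\sigma(\mathcal E)>0$. In the disk $|z|<\rho$ the Poisson--Jensen formula gives
\begin{equation}\label{PJ}
-\log|\varphi(z)|=h(z)+\sum_j\mathcal G(z,a_j),\qquad\mathcal G(z,a)=\log\frac{|\rho^2-\bar az|}{\rho\,|z-a|}.
\end{equation}
Here $h\ge0$ is harmonic and the $a_j$ are the zeros of $\varphi$. For each term on the right, we compare its $\sigma$-average over $\mathcal E$ with its value at $z^0$.

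The function $h$ and the terms with $|a_j|\ge2R$ are nonnegative and harmonic in $|z|<2R$. By Harnack's inequality their averages are at most $9$ times their values at $z^0$.

If $|a|<2R$, then $\mathcal G(z^0,a)\ge\log(\rho/6R)\ge\frac12\log\rho$. With $r_0=m^{1/s}/2$, condition \eqref{frostman} gives
\[
\int\log^+\frac{r_0}{|z-a|}\,d\sigma(z)=\int_0^{r_0}\sigma\{|z-a|<r\}\,\frac{dr}r\le\frac ms .
\]
Since $\mathcal G(z,a)\le\log(2\rho/r_0)+\log^+(r_0/|z-a|)$, the average of $\mathcal G(\cdot,a)$ over $\mathcal E$ is at most
\[
\log(4\rho)+s^{-1}\log(e/m)\le2\log\rho+s^{-1}\log(e/m).
\]

The left side of \eqref{PJ} exceeds $\lambda\alpha$ on $\mathcal E$ and is at most $\alpha$ at $z^0$. Therefore
\[
\lambda\le\max\Big(9,\ 4+\frac{2\log(e/m)}{s\log\rho}\Big).
\]
As $\lambda\ge10$, this gives $m\le e\rho^{-s(\lambda-4)/2}\le e\rho^{-s\lambda/4}$.

For general $\nu$, suppose that $z\in[-R,R]^\nu$ and $|\varphi(z)|<e^{-\lambda^\nu\alpha}$. There is a first $i\ge1$ such that
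\[
|\varphi(z_1,\dots,z_i,z^0_{i+1},\dots,z^0_\nu)|<e^{-\lambda^i\alpha}.
\]
Fix $i$ and $z_1,\dots,z_{i-1}$. The one variable case, with $\lambda^{i-1}\alpha$ in place of $\alpha$, confines $z_i$ to a set of $\sigma$-measure at most $e\rho^{-s\lambda/4}$. The total mass of $\sigma$ is at most $2R$. Fubini's theorem and summation over $i$ complete the proof. \qed

\end{document}
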